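# Observable Chaos in the Smooth and Piecewise Smooth Ghil–Zaliapin–Thompson ENSO Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ghil–Zaliapin–Thompson (GZT) model describes the El Niño–Southern Oscillation (ENSO) by one delayed negative feedback and a seasonal forcing. We prove that these two ingredients suffice for chaos that is sustained and observable. For the piecewise smooth model we reduce the solutions with negative initial history exactly to a circle map. At half-integer delays $\tau\ge 3/2$, chaos sets in precisely when the forcing strength exceeds one. On an open set of parameters, almost every such solution has a positive Lyapunov exponent, and the onset times of El Niño satisfy a central limit theorem with positive variance. For the original smooth model with any sufficiently steep coupling, we obtain strange attractors with Sinai–Ruelle–Bowen measures for a set of delays of positive measure. For other delays, infinitely many stable periodic solutions coexist. The main step in the smooth case is the construction of a periodic solution with a very large gap between its second and third Floquet multipliers.

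## 1 Introduction

This paper concerns the delay differential equation (DDE)
$$h'(t)=-\tanh(\kappa h(t-\tau))+c\cos(2\pi t),\tag{1.1}$$
known as the GZT model [2, 3], and its limit for large $\kappa$,
$$h'(t)=-\operatorname{sign}(h(t-\tau))+c\cos(2\pi t).\tag{1.2}$$
The latter is the piecewise smooth GZT (psGZT) model of Bolduc-St-Aubin and Humphries [1]. Here $h$ is the thermocline anomaly in the eastern Pacific, time is measured in years, and El Niño corresponds to $h>0$.

Tziperman et al. [4] and Jin, Neelin and Ghil [5] proposed that El Niño recurs irregularly because the seasonal cycle drives the ocean–atmosphere oscillator into deterministic chaos. Equation (1.1) is a minimal setting for this hypothesis. Numerical work has found resonance tongues, multistability and torus break-up in (1.1) [2, 3, 6, 8], and chaotic attractors in a model with an additional feedback [7]. The analytical results concern regular motion. Period-one orbits of (1.2) and their bifurcations are determined in [1], a version with piecewise constant forcing is treated in [9], and relay equations with forcing of amplitude less than one are reduced to circle homeomorphisms in [10].

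Chaos has been proved for several autonomous DDEs with non-monotone feedback. Examples are the piecewise constant equations of [11] and, by a computer-assisted construction of a transverse homoclinic orbit, the Mackey–Glass equation [12]. The feedback in (1.1) is monotone, so there is no chaos without forcing [13]. Moreover, a homoclinic orbit would not settle the question raised in [4, 5], since almost every solution could still converge to a periodic orbit. What is needed is chaos for typical initial data in an open set. We prove this for both equations.

- The psGZT model has absolutely continuous invariant measures with positive Lyapunov exponent for $\tau=\frac32,2,\frac52,\dots$ and every $c\in(1,2.26)$. They persist on an open set of parameters (Theorem 3.2). Near $c=2$ the onset times of El Niño diffuse like a random walk (Theorem 3.3).
- The GZT model has strange attractors with Sinai–Ruelle–Bowen (SRB) measures, for a set of delays of positive measure near $(\tau,c)=(1,\sqrt{1+\pi^2/4})$ and all large $\kappa$ (Theorem 4.1).

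The theory of Hénon-like attractors [14, 15] applies to $C^3$ maps in finite dimensions. It was carried over to forced parabolic equations near a Hopf bifurcation in [16]. To use it for (1.1) we need a $C^3$ invariant surface, and hence a large spectral gap, which DDEs usually lack. We find such a gap at a period-three solution whose graph nearly touches zero. The proof uses the positivity of the second exterior power of the linearised equation, an idea of Mallet-Paret and Nussbaum [17]. The reduction of a homoclinic tangency to a surface, and its rescaling, follow the finite-dimensional pattern of [18, 19].

We say that a property holds for *almost every history* in an open set $V\subset C([-\tau,0])$ if the exceptions lie in the preimage of a Lebesgue null set under a $C^1$ submersion from $V$ to $\mathbb R$ or $\mathbb R^2$.

In Section 2 we derive the circle map. In Section 3 we show that it is piecewise expanding and deduce the results for (1.2). Section 4 treats (1.1), and Section 5 summarises. The longer proofs are in Appendix A.

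## 2 Initial Value Problems

Both equations are invariant under $h\mapsto-h(\cdot+\frac12)$. Solutions of (1.2) are obtained by the method of steps, as in [1]. Put
$$S(t)=\frac{c}{2\pi}\sin(2\pi t),\qquad K(t)=t+S(t).$$
While $h(t-\tau)<0$, a solution of (1.2) has the form $K(t)-s$ with $s$ constant. Let $z^-(s)$ and $z^+(s)$ be the smallest and largest roots of Kepler's equation $K(z)=s$, so that $|z^\pm-s|\le c/2\pi$.

Let $\ell(t;s)$ be the measure of $\{u\le t:K(u)>s\}$. The function $t-\ell(t;s)$ is nondecreasing. It equals $t$ for $t\le z^-$, and equals a constant $Z(s)$ for $t\ge z^+$. Define
$$H(t;s)=K(t)-s-2\ell(t-\tau;s),\qquad F(s)=2Z(s)-s+2\tau-\tfrac12 .\tag{2.1}$$
The map $F$ is continuous and $F(s+1)=F(s)+1$, so it also acts on the circle $\mathbb R/\mathbb Z$. Since $K(t-\frac12)=2t-\frac12-K(t)$,
$$H(t;s)\le F(s)-K(t-\tfrac12),\quad\text{with equality for }t\ge z^+(s)+\tau.\tag{2.2}$$

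**Definition 2.1.** The pair $(\tau,c)$ is *admissible* if $\tau>c/\pi$ and $H(t;s)>0$ for all $s\in\mathbb R$ and $t\in[z^-(s)+\tau,z^+(s)+\tau]$.

**Proposition 2.2.** *Let $(\tau,c)$ be admissible. Then*
$$z^+(s)+\tau<z^-(F(s))+\tfrac12,\tag{2.3}$$
*and $H(t;s)$ has the sign of $K(t)-s$ for $t<z^-(F(s))+\frac12$.*

*Let $h$ solve (1.2) with $h<0$ on $[t_0-\tau,t_0]$. Put $s=K(t_0)-h(t_0)$, and suppose that $t_0<z^-(s)$. With $\zeta_n=z^-(F^n(s))+n/2$,*
$$h(t)=(-1)^nH(t-\tfrac n2;F^n(s))\qquad\text{for }\zeta_n\le t\le\zeta_{n+1},\ n\ge0 .$$

*Proof.* The right side of (2.2) is positive on $[z^-+\tau,z^++\tau]$ by admissibility. For $t\le z^-+\tau$ it is at least $\tau-S(z^-)+S(t)>0$, because $Z\ge z^-$. Its first zero is $z^-(F(s))+\frac12$, which proves (2.3).

We have $H=K-s$ up to the time $z^-+\tau>z^+$. From then until $\zeta_1$ both functions are positive. As $H'(t)=-\operatorname{sign}(K(t-\tau)-s)+c\cos(2\pi t)$, it follows that $h=H$ on $[t_0,\zeta_1]$.

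Choose $t_1$ so that $t_1+\frac12$ lies strictly between the two sides of (2.3). The solution $-h(\cdot+\frac12)$ is negative on $[t_1-\tau,t_1]$ and takes the value $K(t_1)-F(s)$ at $t_1$. Induction completes the proof. ∎

The $\zeta_n$ are the onset times of the successive warm and cold phases. For $c<3$ we have $K<0$ on $(-\infty,0)$. The proposition then applies with $t_0=0$ and $s=-\varphi(0)$ to every history in the open set
$$V_-=\{\varphi\in C([-\tau,0]):\varphi<0\}.$$
Just before $\zeta_n$ we have $|\partial h(t)/\partial\varphi(0)|=|(F^n)'(s)|$. Thus the Lyapunov exponent of $F$ measures the sensitivity of the solution itself.

Now let $1<c<3$. Define $\beta\in(0,\frac14)$ by $c\cos(2\pi\beta)=1$. In $[0,1]$, the function $K$ decreases exactly on $[\frac12-\beta,\frac12+\beta]$. Put $\hat s=K(\frac12+\beta)\in(0,\frac12)$, and define $\alpha\in(0,\frac12-\beta)$ by $K(\alpha)=\hat s$. The circle is the union of
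$$\mathcal D=[-\hat s,\hat s]\qquad\text{and}\qquad\mathcal E=[\hat s,1-\hat s].$$
For $s$ inside $\mathcal D$ there is one root $z\in(-\alpha,\alpha)$, and $Z=z$. For $s$ inside $\mathcal E$ there are three roots $\alpha<z_1<z_2<z_3<1-\alpha$, and $Z=z_1-z_2+z_3$. With $\gamma_i=|K'(z_i)|$,
$$F'=\frac{2}{K'(z)}-1\ \text{ on }\mathcal D,\qquad F'=\frac2{\gamma_1}+\frac2{\gamma_2}+\frac2{\gamma_3}-1\ \text{ on }\mathcal E.\tag{2.4}$$
Since $\hat s-K(\beta)=\frac12-\sqrt{c^2-1}/\pi$, the difference $\alpha-\beta$ has the sign of $c_1-c$, where
$$c_1=\sqrt{1+\pi^2/4}\approx1.862 .$$

**Proposition 2.3.** *The pair $(\tau,c)$ is admissible if $\tau>2c/\pi$. It is also admissible if $1<c<c_1$ and $\tau\ge\frac45$.*

*Proof.* For $t\ge z^-+\tau$ we have $\ell(t-\tau;s)\le t-\tau-z^-$, and so
$$H(t;s)\ge\tau-c/\pi-(t-\tau-z^-).\tag{2.5}$$
As $z^+-z^-\le c/\pi$, this proves the first claim.

In the second case $c/\pi<\frac35$, and (2.5) covers the values of $s$ with one root. Let $s\in\mathcal E$. If $t<1+\alpha$, then (2.5) gives $H>2\tau-1-c/\pi>0$. If $t\ge1+\alpha$, then $K(t)\ge1+\hat s$, and hence
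$$H\ge1+\hat s-s-2(z_2-z_1).$$
The right side increases with $s$, because $\gamma_2\le c-1<1$. At $s=\hat s$ it equals $2(\alpha-\beta)>0$. ∎

## 3 Chaotic Solutions of the psGZT Model

### 3.1 Expansion at half-integer delays

On much of the circle $|F'|<1$, which suggests that stable periodic solutions should prevail. At half-integer delays, however, the contraction is cancelled at the next step. Let $d_2\in(\frac\pi2,\pi)$ solve $\tan d=-d$, and put
$$c_2=d_2/\sin d_2\approx2.262,\qquad \mathcal D_1=\{K(z):|z|\le\min(\alpha,\tfrac12-\alpha)\}\subset\mathcal D .$$

**Proposition 3.1.** *Let $1<c<c_2$. Then $\inf_{\mathcal E}F'>2$. If $2\tau$ is an integer, then, modulo one,*
$$F(\mathcal D_1)\subset\mathcal E,\qquad F(\mathcal E)\subset\mathcal D_1\cup\mathcal E,\qquad\inf_{\mathcal D_1}|(F^2)'|>1 .$$

*Proof.* For $s$ inside $\mathcal E$ put $d=\pi(z_3-z_1)\in(0,\pi)$. The equation $K(z_1)=K(z_3)$ reads $c\cos(\pi(z_1+z_3))=-d/\sin d$. Hence $d/\sin d<c_2$, so $d<d_2$. Therefore $\gamma_1+\gamma_3=2-2d\cot d<4$, and
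$$R:=\frac2{\gamma_1}+\frac2{\gamma_3}\ge\frac8{\gamma_1+\gamma_3}>2 .$$
By (2.4), $F'>1+2/(c-1)>2$ on $\mathcal E$.

Let $\tau=k/2$. For $|z|\le\alpha$, (2.1) gives the identity
$$F(K(z))=K(z+\tfrac12)+k-1.\tag{3.1}$$
Thus $F(\mathcal D_1)\subset\mathcal E$. If $\alpha\le\frac14$, then $\mathcal D_1\cup\mathcal E$ is the whole circle. If $\alpha>\frac14$, then (3.1) at $z=\pm\alpha$ shows that $F(\mathcal E)=\mathcal D_1$.

Let $s=K(z)\in\mathcal D_1$, and let $z_i$, $\gamma_i$ and $R$ refer to the point $F(s)$. By (3.1), $z+\frac12$ is one of the $z_i$. Also $K'(z)+K'(z+\frac12)=2$. Multiplying the two formulas in (2.4) yields
$$|(F^2)'(s)|=\begin{cases}1+\dfrac{\gamma_2(R-2)}{2+\gamma_2},& z+\frac12=z_2,\\[3mm]1+\dfrac{\gamma_1}{2-\gamma_1}\Big(\dfrac2{\gamma_2}+\dfrac2{\gamma_3}\Big),& z+\frac12=z_1,\end{cases}\tag{3.2}$$
and symmetrically if $z+\frac12=z_3$. In the second line $2-\gamma_1=K'(z)>0$. Both expressions therefore exceed one.

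As $F(s)$ approaches an endpoint of $\mathcal E$, two of the $\gamma_i$ tend to zero and their ratio tends to one. Then (3.2) tends to $2$ or to $\infty$. Hence the infimum exceeds one. ∎

We use the following facts from [20, 21]. Let $f$ be a map of a circle, or of a finite union of intervals, with finitely many monotone branches that are smooth in their interiors. Suppose that $1/|f'|$ has bounded variation and that $\inf|(f^n)'|>1$ for some $n$.

- The map $f$ has a finite, nonzero number of ergodic absolutely continuous invariant probability measures (acims). Their densities have bounded variation, and almost every orbit enters the set where one of the densities is positive.
- If every iterate of $f$ has only one acim, with density $g$, then observables of bounded variation have exponentially decaying correlations and obey the central limit theorem.
- In that case the variance of a centred observable $\psi$ vanishes only if $\psi=\phi\circ f-\phi$, where $g\phi$ has bounded variation.

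**Theorem 3.2.** *Let $k\ge3$ be an integer.*

*(a) If $\tau=k/2$ and $0\le c\le1$, every solution of (1.2) with history in $V_-$ is eventually periodic.*

*(b) If $\tau=k/2$ and $1<c<c_2$, there are a nonempty open set $V\subset V_-$ and finitely many ergodic acims $\mu_i$ of $F$ with the following property. For almost every $\varphi\in V$, the orbit of $s=-\varphi(0)$ is distributed according to some $\mu_i$, and*
$$\lim_{n\to\infty}\frac1n\log|(F^n)'(s)|=\int\log|F'|\,d\mu_i>0 .$$

*(c) The conclusion of (b) holds with $V=V_-$ for every $(\tau,c)$ in an open neighbourhood of $\{k/2\}\times(c_1,c_2)$.*

*Proof.* Since $2c_2/\pi<\frac32$, all these parameters are admissible. For $c\le1$, the function $K$ is invertible and (3.1) holds for all $z$. So $F^2$ is an integer translation, which gives (a).

For (b), let $\hat F=F$ on $\mathcal E$ and $\hat F=F^2$ on $\mathcal D_1$. By Proposition 3.1, this is a uniformly expanding map of $\mathcal D_1\cup\mathcal E$ with finitely many branches. The critical points of $K$ are nondegenerate, so $z_1$ and $z_3$ are analytic functions of $z_2$ on the closed interval $[\frac12-\beta,\frac12+\beta]$. By (2.4) and (3.2), on each branch $1/|\hat F'|$ is then analytic in $z_2$ up to the endpoints. Hence it has bounded variation.

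Each ergodic acim $\hat\mu_i$ of $\hat F$ gives an ergodic acim $\mu_i$ of $F$, proportional to $\hat\mu_i+F_*(\hat\mu_i|_{\mathcal D_1})$. The functions $\log|F'|$ and $\log|\hat F'|$ have only logarithmic singularities, and $\hat\mu_i$ has bounded density. Therefore $\log|F'|$ is $\mu_i$-integrable, with integral at least $\frac12\int\log|\hat F'|\,d\hat\mu_i>0$. Birkhoff's theorem gives (b), with $V$ defined by $-\varphi(0)\in\operatorname{int}\mathcal E+\mathbb Z$.

For (c), let $c_1<c<c_2$, so that $\alpha<\beta$. Then $\mathcal D_1=\mathcal D$ and $\sup_{\mathcal D}F'<0$. By (3.1), $F(\mathcal D)$ is a compact subset of $\operatorname{int}\mathcal E$. This inclusion and the derivative bounds persist for nearby $(\tau,c)$. Some iterate of $F$ is therefore uniformly expanding, and the facts above apply to $F$ on the whole circle. ∎

By Proposition 2.3, part (b) also holds for $\tau=1$ and $1<c<c_1$. The threshold $c=1$ is not special to half-integer delays: for $c\le1$ the map $F$ is always a homeomorphism, in agreement with [10].

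### 3.2 Irregular recurrence

For a circle homeomorphism, the times $\zeta_n$ stay within a bounded distance of an arithmetic progression. A chaotic attractor made of narrow bands has the same property. The next theorem, proved in Appendix A.1, shows that the psGZT model can be irregular on the scale of years.

**Theorem 3.3.** *Let $k\ge3$ be an integer. For every $(\tau,c)$ in a neighbourhood of $(k/2,2)$, the map $F$ has a unique acim $\mu$. It is equivalent to Lebesgue measure and exponentially mixing. There are $\bar\zeta$ and $\sigma>0$ such that, if $-\varphi(0)\in(0,1]$ is distributed according to $\mu$, then*
$$\frac{\zeta_n-n\bar\zeta}{\sqrt n}\longrightarrow\mathcal N(0,\sigma^2)\quad\text{in distribution.}$$

## 4 Strange Attractors of the GZT Model

For finite $\kappa$ the circle map is only an approximation, and its corners become smooth folds. The argument of Section 3 therefore does not apply. By the *period map* we mean the solution map of (1.1) on $C([-\tau,0])$ over one year, started at a suitable fixed time.

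**Theorem 4.1.** *For every $\varepsilon_0>0$ there is $c_0<c_1$ such that the following hold for each $c\in(c_0,c_1)$ and all sufficiently large $\kappa$.*

*(a) For a set of delays $\tau\in(1-\varepsilon_0,1)$ of positive Lebesgue measure, an iterate of the period map has a compact attractor contained in a $C^3$ invariant surface. The attractor carries an ergodic SRB measure with a positive Lyapunov exponent. The orbit of almost every history in a neighbourhood of the attractor is distributed according to this measure.*

*(b) For a residual set of delays in some subinterval of $(1-\varepsilon_0,1)$, equation (1.1) has infinitely many asymptotically stable periodic solutions.*

### 4.1 A homoclinic tangency

We first find a tangency for the circle map.

**Proposition 4.2.** *For every $\varepsilon_1>0$ there is $c_0<c_1$ such that, for each $c\in(c_0,c_1)$, the following hold at some $\tau_*\in(1-\varepsilon_1,1)$.*

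*There is $s_P\in\operatorname{int}\mathcal E$, depending smoothly on $\tau$, with $F(s_P)=s_P+1$ and $s_P<\hat s+\varepsilon_1$. Every neighbourhood of $s_P$ contains a point $s^-\ne s_P$ whose orbit avoids $\pm\hat s+\mathbb Z$ and for which, with suitable integers $n$ and $j$, the function $\Gamma(s,\tau)=F^n(s)-s_P-j$ satisfies*
$$\Gamma=\Gamma_s=0,\qquad\Gamma_{ss}\ne0,\qquad\Gamma_\tau\ne0\tag{4.1}$$
*at $(s^-,\tau_*)$.*

*Proof.* Put $\omega=2(1-\tau)$ and $v=1-\hat s-\omega$. First let $c=c_1$, so that $\alpha=\beta$. By (3.1),
$$F(\hat s)=\hat s+1-\omega,\qquad F(1-\hat s)=v+2 .$$
Since $F'>2$ on $\mathcal E$, for $0<\omega<1$ there is a unique $s_P\in\operatorname{int}\mathcal E$ with $F(s_P)=s_P+1$. It satisfies $s_P<\hat s+\omega$ and $\partial_\omega s_P>0$.

Extend $F-2$ from $\mathcal E$ to a map $f$ of $\mathbb R$ with slope one outside $\mathcal E$. Then $f(s)\le s-\omega$. The continuous function $f^l(v)-s_P$ of $\omega$ is positive at $\omega=0$. At any given $\omega_0>0$ it is negative once $l$ is large. So it vanishes at some $\omega\in(0,\omega_0)$.

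At that value the points $v,f(v),\dots,f^l(v)$ lie in $[s_P,v]\subset\operatorname{int}\mathcal E$. As $f'>0$ and $\partial_\omega f=-1$, we have $\partial_\omega(f^l(v)-s_P)<0$. By the implicit function theorem the zero persists for $c$ near $c_1$.

For $c<c_1$ we have $\beta<\alpha$. Then $s_c=1-K(\beta)\in(1-\hat s,1)$ is a nondegenerate critical point of $F$, and $F(s_c)=v+2$. For $c$ near $c_1$ and small $\omega$, the expanding map $F-1$ sends $(s_P,1-\hat s)$ over $(s_P,1]$. Hence $s_c$ has a backward orbit in $\operatorname{int}\mathcal E$ that converges to $s_P$. Any point $s^-$ of this orbit satisfies (4.1), by the chain rule. ∎

To pass to (1.1), let $X=\mathbb R\times C([0,1])$. A *state* $(s,\psi)\in X$ at time $t_0$ stands for the $C^1$ segment
$$h(t)=K(t)-s-\int_{t_0}^t\psi\Big(\frac{u-t_0}\tau\Big)du,\qquad t_0\le t\le t_0+\tau,\tag{4.2}$$
which is then continued by (1.1). A history $\varphi$ at time $t_0$ generates the state
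$$\iota(\varphi)=\Big(K(t_0)-\varphi(0),\ \vartheta\mapsto1+\tanh\big(\kappa\varphi(\tau\vartheta-\tau)\big)\Big).$$

Let $(\tau_*,c)$ be admissible, with $1<c<3$. Let $s_j=F^j(s_0)$, $0\le j\le n$, be an orbit that avoids $\pm\hat s+\mathbb Z$. By (2.3) we can choose times with
$$t_j<z^-(s_j),\qquad z^+(s_j)+\tau_*<t_{j+1}+\tfrac12 .$$
Let $\Phi_\kappa$ send the state of $h$ at $t_0$ to the state of $(-1)^nh(\cdot+\frac n2)$ at $t_n$. The next result is proved in Appendix A.2.

**Proposition 4.3.** *Let $n\ge22$. There is a neighbourhood of $(s_0,\tau_*)$ such that the following holds for all small $\delta>0$. In the coordinates $(s,\tilde\psi)=(s,e^{\delta\kappa}\psi)$, the map $\Phi_\kappa$ converges to $(F^n(s),0)$ as $\kappa\to\infty$. The convergence is in $C^{20}$, jointly in $(s,\tilde\psi,\tau)$, for $(s,\tau)$ in this neighbourhood and $\|\tilde\psi\|<1$.*

We apply this to two orbits from Proposition 4.2, with $\varepsilon_1<\frac15$, and identify states that differ by an integer time translation. Fix $m=22$ and
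$$t_P\in\big(z^+(s_P)+\tau_*-\tfrac32,\ z^-(s_P)\big).$$
The orbit $s_j=s_P+j$, $0\le j\le m$, with $t_j=t_P+j$, gives a local map $\Pi$. Choose $s^-$ close to $s_P$, and prolong its orbit along $s_P+\mathbb Z$ so that $n$ is even and at least $m$. With $t_0=t_P$ and $t_n\in t_P+\mathbb Z$, this orbit gives a global map $G$. Both maps advance solutions of (1.1) by a whole number of years.

The limit of $\Pi$ has the hyperbolic fixed point $(s_P,0)$, with unstable manifold $\{\tilde\psi=0\}$ and stable manifold $\{s=s_P\}$. Local invariant manifolds depend continuously on the map. So for large $\kappa$ the map $\Pi$ has a saddle $P$, whose local manifolds $W^u$ and $W^s$ are graphs $\tilde\psi=\psi^u(s,\tau)$ and $s=s^s(\tilde\psi,\tau)$ that converge in $C^2$ to these limits. Writing $G=(G_1,G_2)$, the function
$$G_1(s,\psi^u(s,\tau))-s^s\big(G_2(s,\psi^u(s,\tau)),\tau\big)$$
converges in $C^2$ to $\Gamma$. It therefore satisfies (4.1) at a nearby point. In other words:

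**(T)** At some delay $\tau_0$, the map $G$ sends a point $z_u\in W^u\setminus\{P\}$ into $W^s$. There $G(W^u)$ has a quadratic tangency with $W^s$, which unfolds with nonzero speed in $\tau$.

Here $\tau_0\to\tau_*$ as $\kappa\to\infty$.

### 4.2 Floquet multipliers

Let $\tau=\tau_0$. Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of the compact operator $D\Pi(P)$, ordered by decreasing modulus and counted with multiplicity. The following proposition is the reason for working near $(\tau,c)=(1,c_1)$. It is proved in Appendix A.3.

**Proposition 4.4.** *Let $M\ge2$ be given. If $\varepsilon_1$ in Proposition 4.2 is small, $c$ is close to $c_1$ and $\kappa$ is large, then there are $\varrho,\nu>0$ with the following properties.*

*(i) $\lambda_1\ge2$, $\quad\varrho\le|\lambda_2|\le\lambda_1^{-M}$, $\quad|\lambda_3|<\nu\le\varrho^M$.*

*(ii) There is a nonempty closed set $\mathcal P$ of two-dimensional subspaces of $X$ which all the derivatives $D\Pi(z)$ and $DG(z)$ map into itself. If $z\in W^s$ and $\xi\ne0$ lies in a plane of $\mathcal P$, then $\inf_n\varrho^{-n}\|D\Pi^n(z)\xi\|>0$.*

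### 4.3 Reduction to a surface

Let $\mathcal R=[-1.7,1.7]\times[-1,1]$ and $a\in[1.5,1.6]$. Consider embeddings $f_{a,b}:\mathcal R\to\mathcal R$, with $b$ in a set accumulating at $0$, such that
$$\big\|f_{a,b}(u,v)-\big(a-u^2+\tfrac{v}{100},0\big)\big\|_{C^3}\le Cb,\qquad C^{-1}b^\gamma\le|\det Df_{a,b}|\le Cb^\gamma .\tag{4.3}$$
Here $C$ and $\gamma\ge1$ are constants, and the norm is taken in $(u,v,a)$. We use the following case of the results of Wang and Young [15].

**(WY)** For every sufficiently small $b$ there is a set of $a$ of positive measure for which $f_{a,b}$ has exactly one ergodic SRB measure. This measure has a positive Lyapunov exponent, and Lebesgue almost every point of $\mathcal R$ is generic for it.

The hypotheses of [15] hold at the root $a^*\approx1.544$ of $a^3-2a^2+2a=2$. Indeed, $Q_a(u)=a-u^2$ has negative Schwarzian derivative and one nondegenerate critical point. At $a^*$ we have $Q_a^2(0)=-u_a$, where $u_a>0$ is a repelling fixed point, so $Q_{a^*}$ is a Misiurewicz map. Parameter transversality holds because
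$$\tfrac{d}{da}\big(Q_a^2(0)+u_a\big)=1-2a+(1+4a)^{-1/2}\ne0.\tag{4.4}$$
Finally, the first component of the limit map has nonzero $v$-derivative.

The next proposition, proved in Appendix A.4, holds in any Banach space.

**Proposition 4.5.** *There is an absolute constant $M$ with the following property. Let $\Pi$ and $G$ be $C^{20}$ in $(z,\tau)$ and satisfy (T) and the conclusions of Proposition 4.4. For each large $N$ there are a composition $T$ of $G$ with powers of $\Pi$, and an interval of delays parametrised affinely by $a\in[1.5,1.6]$, such that:*

*(a) $T$ maps into itself a normally contracting $C^3$ surface $\Sigma$ parametrised by $\mathcal R$. The maps $T|_\Sigma$ are embeddings and satisfy (4.3) with $b=\lambda_1^{-N/2}$.*

*(b) There are an open set $V\supset T(\Sigma)$ with $T(V)\subset V$, and a $C^1$ map $\pi:V\to\Sigma$ equal to the identity on $\Sigma\cap V$, such that $\|T^nz-T^n\pi(z)\|\to0$ uniformly on $V$.*

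*The intervals tend to $\tau_0$ as $N\to\infty$.*

*Proof of Theorem 4.1.* Take $M$ from Proposition 4.5. Then choose $\varepsilon_1<\varepsilon_0$, $c$ and $\kappa$ as in Proposition 4.4, and let $N$ be large.

Write $T=\iota\circ\tilde T$, where $\tilde T$ sends a state to the history of its solution at the final time. Then $\tilde T\circ\iota$ is an iterate of the period map. Since $T|_\Sigma$ is an embedding, $\tilde T(\Sigma)$ is an invariant $C^3$ surface of histories, on which this iterate is conjugate to $T|_\Sigma$. For the same reason $\pi\circ\iota$ is a submersion near $\tilde T(\Sigma)$. The orbit of $\iota(\varphi)$ has the same distribution as that of $\pi(\iota(\varphi))$. Part (a) now follows from (WY).

At $a^*$, the critical point of $Q_a$ lands on $u_a$ and has a backward orbit converging to $u_a$. By (4.4), the argument that gave (T) shows that $T|_\Sigma$ unfolds a quadratic homoclinic tangency with nonzero speed. The saddle is dissipative by (4.3). By the theorem of Newhouse and Robinson [22, 23], a $C^3$ family of surface diffeomorphisms with such a tangency has infinitely many sinks for a residual set of parameters in some interval. As $\Sigma$ is normally contracting, these are sinks of $T$. This proves (b). ∎

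## 5 Summary

One delayed negative feedback and a sinusoidal seasonal cycle are enough to produce observable chaos. In the psGZT model, among solutions with negative history, chaos appears as soon as the forcing exceeds the feedback. It occupies open regions of the $(\tau,c)$-plane, and in some of them the timing of El Niño is diffusive. In the original GZT model, strange attractors occur for a set of parameters of positive measure, with delays just below one year and oscillations of about three years.

The results have two limitations. The bound on $\kappa$ in Theorem 4.1 is not explicit, so the theorem does not cover the value $\kappa=11$ used in [6, 8]. Also, its attractors are thin, so the diffusion of onset times is proved only for the psGZT model. We expect that for large $\kappa$ the conclusion of Theorem 3.3 has an analogue in the GZT model for most parameters near $(k/2,2)$, but this remains open.

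## Appendix A. Proofs of main results

### A.1 Proof of Theorem 3.3

**Step 1: one inequality.** Let $(\tau,c)=(k/2,2)$ and $f=F-k+1$, so that $f(s)=2Z(s)-s+\frac12$. This map decreases on $\mathcal D$ and increases on $\mathcal E$. It satisfies $f(0)=\frac12$, $f(\frac12)=1$ and $f(-s)=1-f(s)$. We claim that
$$\hat s<f(\hat s)<f^2(\hat s)<\tfrac12 .\tag{A.1}$$
By (3.1), $f(\hat s)=K(\alpha+\frac12)\in(\hat s,\frac12)$. This gives the first two inequalities.

For the third, note that $2\pi K(\theta/2\pi)=\theta+2\sin\theta$. To four decimals its values are:

| $\theta$ | $0.89$ | $0.90$ | $0.91$ | $\pi+0.89$ | $\pi+0.90$ | $\pi+1.21$ |
|---|---|---|---|---|---|---|
| $\theta+2\sin\theta$ | $2.4441$ | $2.4667$ | $2.4890$ | $2.4774$ | $2.4749$ | $2.4804$ |

Since $2\pi\hat s=\frac{4\pi}3-\sqrt3\approx2.4567$, we get $2\pi\alpha\in(0.89,0.90)$ and $2\pi f(\hat s)\in(2.474,2.478)$. The roots at $s=f(\hat s)$ therefore satisfy $2\pi z_1<0.91$, $2\pi z_2>\pi+0.89$ and $2\pi z_3<\pi+1.21$. Hence $4\pi Z(s)<2.46<2\pi s$, which means $f(s)<\frac12$.

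**Step 2: intervals grow without bound.** Choose $\theta>1$ with $|(f^2)'|\ge\theta$ on $\mathcal D$ and $f'\ge2\theta$ on $\mathcal E$. Let $J$ be a nondegenerate closed interval. Inclusions below are understood modulo one.

1. If $J\subset\mathcal E$, then $|fJ|\ge\theta|J|$.
2. If $J\subset\mathcal D$, then $|f^2J|\ge\theta|J|$.
3. If $J$ contains exactly one of the turning points $\pm\hat s$, and $fJ,f^2J\subset\mathcal E$, then $|f^3J|\ge\theta|J|$. Indeed, $f^3$ is monotone with $|(f^3)'|\ge2\theta$ on each side of the turning point.

Suppose that no iterate of $J$ meets $\frac12\mathbb Z$. By (A.1) and symmetry, every iterate then falls under one of the three cases. Their lengths are therefore unbounded, a contradiction. So some iterate contains an integer.

The map $f^2-1$ is odd and expanding on $\mathcal D$, so a later iterate contains half of $\mathcal D$. By (A.1), three steps later it has an integer in its interior.

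If an interval has $j$ integers in its interior, then some iterate contains $j$ translates of $\mathcal D$. By (A.1), the interior of $f^2(\mathcal D)$ contains $\frac12$ and $\frac32$. Three steps later there are thus $j+1$ integers in the interior. Hence $|f^nJ|\to\infty$.

**Step 3: nearby parameters.** The derivative bounds persist for nearby $(\tau,c)$, and the first two images of $\pm\hat s$ remain in $\operatorname{int}\mathcal E$. So there is a uniform $\ell_0\in(0,1)$ such that every interval shorter than $\ell_0$ falls under cases 1–3. Every interval then has an iterate of length at least $\ell_0$.

By Step 2 and compactness, at $(k/2,2)$ there is an $n$ with $|F^nJ|\ge3$ whenever $|J|\ge\ell_0$. For nearby parameters we still have $|F^nJ|\ge2$. As $F^n$ commutes with integer translations, it maps each interval of integer length $j\ge1$ onto one of length at least $j+1$. So again the lengths of the iterates of every interval tend to infinity.

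**Step 4: statistics.** An ergodic acim of an iterate of $F$ has a density of bounded variation, which is bounded below on some interval $J$. Iterates of $J$ cover the circle, so the density is positive almost everywhere. Each iterate of $F$ therefore has only one acim, and the facts quoted in Section 3.1 give exponential mixing.

Let $\rho=\int(F(s)-s)\,d\mu$ and $\psi(s)=F(s)-s-\rho$. Then
$$\zeta_n=n(\rho+\tfrac12)+\sum_{j<n}\psi(F^j(s))+O(1),$$
which gives the central limit theorem with $\bar\zeta=\rho+\frac12$.

Suppose that $\sigma=0$. Then $F^n(s)-s-n\rho=\phi(F^n(s))-\phi(s)$ almost everywhere, with $\phi$ bounded on $J$. Every integer $j$ with $J+j\subset F^nJ$ then satisfies $|j-n\rho|\le2\sup_J|\phi|+|J|$. This contradicts $|F^nJ|\to\infty$. ∎

### A.2 Proof of Proposition 4.3

Consider the first step, from $t_0$ to $t_1+\frac12$. Choose $t^*$ with
$$z^+(s_0)<t^*<\min\big(z^-(s_0)+\tau_*,\ t_1+\tfrac12-\tau_*\big).$$
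By Proposition 2.2 there is $\delta_1>0$ such that, for $(s,\tau)$ near $(s_0,\tau_*)$:

- $K-s\le-\delta_1$ up to the time $\max(t_0,t^*-\tau)$;
- $K-s\ge\delta_1$ and $H\ge2\delta_1$ on $[t^*,t_1+\frac12]$.

Let $\rho_\kappa(x)=\frac\kappa2\operatorname{sech}^2(\kappa x)$, and put
$$H_\kappa(t)=\int H(t;s+x)\rho_\kappa(x)\,dx=K(t)-s-\int_{-\infty}^{t-\tau}\big[1+\tanh(\kappa(K(u)-s))\big]du .$$
Then $H_\kappa\to H$ locally uniformly. For $t\le\max(t_0+\tau,t^*)$ we have $H_\kappa=K-s+O(e^{-2\delta_1\kappa})$. On $[t^*,t_1+\frac12]$ both $H_\kappa$ and $K-s$ are at least $\delta_1$. So up to time $t_1+\frac12$, the function $H_\kappa$ solves (1.1) with an error $O(\kappa e^{-2\delta_1\kappa})$.

A bounded number of steps of the method of steps now gives
$$|h-H_\kappa|\le\kappa^{O(1)}\big(\|\psi\|+e^{-2\delta_1\kappa}\big)\qquad\text{on }[t_0,t_1+\tfrac12].$$
Let $\|\psi\|$ be exponentially small. Then $h\ge\delta_1$ on the last delay interval, so the new $\psi$ is $O(e^{-2\delta_1\kappa})$. By (2.2), the new value $K(t_1)+h(t_1+\frac12)$ of $s$ is exponentially close to $(F*\rho_\kappa)(s)$.

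Repeat this $n$ times with a common $\delta_1$, and take $\delta<\delta_1$. The first component of $\Phi_\kappa$ is then exponentially close to $(F*\rho_\kappa)^n(s)$. The latter converges to $F^n$ with all derivatives, because $F$ is smooth near each $s_j$.

It remains to control derivatives. In the time variable $\vartheta=(t-t_0)/\tau$ the delay is one and $\tau$ is an ordinary parameter. On any bounded interval in $\vartheta\ge21$, the solution is a smooth $C^{21}$-valued function of $(s,\psi,\tau)$. Its derivatives up to order 21 are $\kappa^{O(1)}$, again by the method of steps. Each of the $n\ge22$ steps lasts longer than $\tau$, so the final history lies in $\vartheta>21$. Hence $\Phi_\kappa$ is $C^{21}$ in $(s,\psi,\tau)$, with derivatives $\kappa^{O(1)}$.

By interpolation between $C^0$ and $C^{21}$, the error in the first component tends to zero in $C^{20}$. The second component is $e^{\delta\kappa}(1-\tanh(\kappa|h|))$ with $|h|\ge\delta_1$. It is $\kappa^{O(1)}e^{(\delta-2\delta_1)\kappa}$, and so are its derivatives. ∎

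### A.3 Proof of Proposition 4.4

**Step 1: the limiting solution.** For $c=c_1$ define $h_*$ by
$$h_*(t)=K(t)-\hat s\ \text{ on }[\beta-\tfrac12,\beta+1],\qquad h_*(t+\tfrac32)=-h_*(t).$$
This function is continuous, $|h_*'|<3$, and its zeros are $\beta+\{0,\frac12\}+\frac32\mathbb Z$. For $\tau=1$ it agrees with $H(t;\hat s)$ on $[\beta,\beta+\frac32]$.

As $(\tau_*,c,s_P)\to(1,c_1,\hat s)$, the periodic solution of (1.2) given by $s_P$ therefore tends uniformly to $h_*$. By Appendix A.2, the solution of (1.1) through $P$ tends to that periodic solution as $\kappa\to\infty$. So for any $\varepsilon>0$ we may assume that $|\tau-1|\le\varepsilon$, and that every solution $h$ starting in $W^s$ eventually satisfies $|h-h_*|\le\varepsilon$.

Shift time so that the zeros of $h_*$ are $\{0,\frac12\}+\frac32\mathbb Z$ and $t_P$ is close to $-3$. Choose an absolute $\delta_0\in(0,1)$ such that $|h_*|\ge2\delta_0$ at distance $\frac1{16}$ or more from the zeros. Set
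$$\varepsilon=\frac{\delta_0}{58mM},\qquad\varrho=e^{-29m\varepsilon\kappa},\qquad\nu=\varrho^M=e^{-\delta_0\kappa/2}.$$
By Proposition 4.3, $\lambda_1\to F'(s_P)^m>2$ and $\lambda_2\to0$ as $\kappa\to\infty$. So $\lambda_1\ge2$ and $|\lambda_2|\le\lambda_1^{-M}$ for large $\kappa$.

Through (4.2), tangent vectors are functions $y\in C^1([t_P,t_P+\tau])$. They evolve by
$$y'(t)=-w(t-\tau)y(t-\tau),\qquad w=\kappa\operatorname{sech}^2(\kappa h)>0.\tag{A.2}$$
Since $w>0$, a solution that vanishes on an interval of length $\tau$ vanishes identically. Hence $D\Pi$ and $DG$ are injective.

**Step 2: the third multiplier.** Multiply $w$ by a continuous cutoff that equals one within $\frac1{16}$ of the zeros of $h_*$ and vanishes beyond distance $\frac18$. Call the result $w_0$. Then $|w-w_0|\le4\kappa e^{-2\delta_0\kappa}$. In the $C^1$ norm, $D\Pi(P)$ has size $\kappa^{O(1)}$, and replacing $w$ by $w_0$ changes it by $\kappa^{O(1)}e^{-2\delta_0\kappa}$.

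The modified operator has rank at most two. Indeed, its solutions are constant on $[\tau-\frac78,\tau-\frac18]\supset[\frac38,\frac58]$. For $t\ge\tau+\frac18$, the equation uses values of $y$ only on $[\frac38,\frac58]$ and on $[\frac{11}8,\infty)$. The solution after time $\tau+\frac18$ is thus determined by $y(\frac12)$ and $y(\tau+\frac18)$.

Every three-dimensional invariant subspace of the complexification of $D\Pi(P)$ therefore contains a unit vector whose image has norm $\kappa^{O(1)}e^{-2\delta_0\kappa}$. Taking the determinant on such a subspace gives
$$|\lambda_3|^3\le|\lambda_1\lambda_2\lambda_3|\le\kappa^{O(1)}e^{-2\delta_0\kappa}.$$
Hence $|\lambda_3|<\nu$ for large $\kappa$.

**Step 3: positive planes.** For independent solutions $y_1,y_2$ of (A.2), put $W(t,u)=y_1(t)y_2(u)-y_2(t)y_1(u)$. Let $\mathcal P$ be the set of planes with a basis for which $W(t,u)\ge0$ whenever $t_P\le u\le t\le t_P+\tau$; compare [17]. This set is closed and contains the span of $t$ and $1$. By (A.2),
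$$\partial_tW(t,u)=w(t-\tau)W(u,t-\tau).\tag{A.3}$$

Suppose that $W(t,u)\ge0$ for $t'-\tau\le u\le t\le t'$. Integrating (A.3) from $t'$ gives $W(t,u)\ge0$ for $u\le t'\le t\le u+\tau$. Integrating from $u$ then gives the same for $t'\le u\le t\le t'+\tau$. By induction, $W\ge0$ on the strip $0\le t-u\le\tau$. So $\mathcal P$ is invariant under $D\Pi$ and $DG$. On this strip, for $u\ge t_P+\tau$,
$$W(t,u)=\int_{u-\tau}^{t-\tau}w(v)W(u,v)\,dv.\tag{A.4}$$

For large $u$ and $0<t-u\le\tau$ we have $W(t,u)>0$. Otherwise (A.4), applied four times, gives in turn:

- $W(u,u-\tau)=0$;
- $W(u-\tau,v)=0$ for $v\in[u-2\tau,u-\tau]$;
- $W(v,v-\tau)=0$ for these $v$;
- $W=0$ on $[u-3\tau,u-2\tau]^2$.

The last statement contradicts the independence of $y_1$ and $y_2$.

**Step 4: the second multiplier.** Let $h$ start at $z\in W^s$, and put
$$J_{2j}=\tfrac32j+[-2\varepsilon,-\varepsilon],\qquad J_{2j+1}=\tfrac32j+\tfrac12+[0,\varepsilon].$$
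Points of consecutive intervals are at most $1-\varepsilon\le\tau$ apart. Points of $J_{l-1}$ and $J_{l+1}$ are more than $\tau$ apart. Thus $J_{l-1}\subset[u-\tau,t-\tau]$ whenever $t\in J_{l+1}$ and $u\in J_l$.

For large $l$ we have $|h|\le7\varepsilon$ on $J_l$. Hence $\int_{J_l}w\ge e^{-14\varepsilon\kappa}$ when $\kappa\ge1/\varepsilon$. By (A.4),
$$\min_{J_{l+1}\times J_l}W\ \ge\ e^{-14\varepsilon\kappa}\min_{J_l\times J_{l-1}}W>0 .$$
One application of $\Pi$ advances $l$ by $2m$. Therefore
$$\|D\Pi^n(z)y_1\|\,\|D\Pi^n(z)y_2\|\ge C^{-1}e^{-28m\varepsilon\kappa n},$$
with $C$ independent of $n$.

Also $\|D\Pi^n(z)\|=O((2\lambda_1)^n)$, and $2\lambda_1\le e^{m\varepsilon\kappa}$ for large $\kappa$. Any nonzero vector of the plane can serve as $y_2$, so (ii) follows. Finally, a plane of $\mathcal P$ contains a nonzero vector of the stable hyperplane of $D\Pi(P)$. Applying (ii) to it gives $|\lambda_2|\ge\varrho$. ∎

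### A.4 Proof of Proposition 4.5

Products of spaces carry the maximum norm, and $M'$ denotes various absolute constants. We begin with a quantitative graph transform.

**Lemma A.1.** *There is an absolute constant $M_0$ with the following property. Let $3\le k\le19$, $L\ge2$ and $\eta\le L^{-M_0}$. Let $Y$ be a Banach space. Let $(A,B)$ be a $C^{k+1}$ map from $\{(p,q):p\in(-3,3)^3,\ \|q\|<1\}$ to $\mathbb R^3\times Y$ with*
$$\|DA\|_{C^k}\le L,\qquad|A(p,0)-A(p',0)|\ge|p-p'|/L,\qquad\|B\|_{C^{k+1}}\le\eta .$$
*Then there is $g:\mathbb R^3\to Y$ with $\|g\|_{C^k}\le\eta^{1/2}$ such that, for $p\in[-2,2]^3$,*
$$\|B(p,q)-g(A(p,q))\|\le\eta^{1/3}\|q-g(p)\|.\tag{A.5}$$
*Moreover, $A_g(p)=A(p,g(p))$ is injective, and its inverse has Lipschitz constant at most $2L$.*

*Proof.* Let $\|g\|_{C^{k+1}}\le\eta^{1/2}$. Then $A_g-A(\cdot,0)$ has Lipschitz constant $O(L\eta^{1/2})$. So $A_g$ is a diffeomorphism onto an open set, with inverse as stated. The derivatives of the inverse up to order $k+1$ are at most $L^{M'}$.

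Fix a cutoff $\chi$ supported in $(-3,3)^3$ and equal to one on $[-2,2]^3$. Define $\mathcal Tg$ by $\mathcal Tg(A_g(p))=\chi(p)B(p,g(p))$, and by zero off the image of $A_g$. Then $\|\mathcal Tg\|_{C^{k+1}}\le L^{M'}\eta\le\eta^{1/2}$.

For two such functions $g$ and $\tilde g$, compare both transforms at $A_g(p)$ with $\mathcal T\tilde g(A_{\tilde g}(p))$, and then exchange the roles of $g$ and $\tilde g$. This gives
$$\|\mathcal Tg-\mathcal T\tilde g\|_{C^0}\le(\eta+L\eta^{1/2})\|g-\tilde g\|_{C^0}.$$
So the iterates $\mathcal T^n0$ converge uniformly, and by interpolation in $C^k$. The limit satisfies $B(p,g(p))=g(A_g(p))$ on $[-2,2]^3$. Subtracting this identity gives (A.5). ∎

**Step 1: coordinates near $P$.** Move the fixed point to the origin for all $\tau$. Split $X=\mathbb R^2\times Y$, with coordinates $(p,q)$ and $p=(x,y)$, so that $D\Pi(P)=\operatorname{diag}(\lambda_1,\lambda_2,B_0)$ at $\tau_0$. In an equivalent norm, $\|B_0\|\le\nu$.

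After magnifying $(z,\tau-\tau_0)$, the map $(z,\tau)\mapsto(\Pi(z),\tau)$ is as close in $C^{20}$ to its linearisation as we wish. Apply Lemma A.1 with base variables $(x,y,\tau-\tau_0)$, $L=2/\varrho$ and $\eta=2\nu$. We obtain a locally invariant surface $W^c$ depending smoothly on $\tau$. By (A.5) it contains $P$ and the nearby part of $W^u$. At $\tau_0$ it is tangent to $\mathbb R^2$ at $P$.

Straighten $W^c$ to $\{q=0\}$ and $W^u$ to $\{y=q=0\}$, and linearise $\Pi$ on $W^u$. Then $x\circ\Pi=\lambda x+r$, where $\lambda=\lambda(\tau)$ is the unstable multiplier and $r$ vanishes on $W^u$. Near $P$,
$$(y,q)\circ\Pi=N_1(z)(y,q),\quad\|N_1\|\le2|\lambda_2|,\qquad q\circ\Pi=N_2(z)q,\quad\|N_2\|\le2\nu .$$
When a product of $n$ such factors is differentiated $k$ times, at most $k$ factors are affected. Also $D^k\Pi^j=O((2\lambda_1)^{kj})$. Hence, along orbits that stay near $P$,
$$\|(y,q)\circ\Pi^n\|_{C^k}\le C(|\lambda_2|\lambda_1^{M'})^n,\qquad\|q\circ\Pi^n\|_{C^k}\le C(\nu\lambda_1^{M'})^n,\tag{A.6}$$
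for $k\le10$, with $\tau$-derivatives included.

Cut off the nonlinear part of $\Pi$ in the variable $x$. The modified map sends a slab around the $x$-axis into itself, and (A.6) holds there for all $n$. Since $|\lambda_2|\le\lambda_1^{-M}$, the series
$$x+\sum_{j\ge0}\lambda^{-j-1}\,r\circ\Pi^j$$
converges in $C^{10}$. Take it as the new coordinate $x$. Then $x\circ\Pi=\lambda x$ near $P$, and (A.6) still holds. After a last magnification, these properties hold on the unit ball, together with $\|D\Pi-D\Pi(P)\|\le\nu$.

Composing $G$ with powers of $\Pi$, we may assume that $z_u$ and $G(z_u)$ have norm less than $\frac12$. By (T), the function $\Gamma=x\circ G$ satisfies $\Gamma=\Gamma_x=0$ and $\Gamma_{xx}\Gamma_\tau\ne0$ at $(z_u,\tau_0)$.

**Step 2: transversality.** Let $\mathcal C$ be the cone $\|q\|<|p|$. Any operator within $\nu$ of $D\Pi(P)$ preserves $\mathcal C$, and multiplies $|p|$ there by at least $|\lambda_2|/2$. If the image of a vector lies outside $\mathcal C$, the operator multiplies its norm by at most $2\nu<\varrho$.

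By Proposition 4.4(ii), along an orbit in $W^s$ every nonzero vector in a plane of $\mathcal P$ eventually enters $\mathcal C$. By compactness, the whole plane does.

In particular, some plane of $\mathcal P$ lies in $\mathcal C$ at $P$, and hence at all nearby points. Place it at the point $\Pi^{-n}(z_u)\in W^u$ and push it forward $n$ times. Along $W^c$ the slope $\|q\|/|p|$ is multiplied by at most $4\nu/|\lambda_2|$ at each step. The images therefore converge to the tangent plane of $W^c$ at $z_u$, which consequently belongs to $\mathcal P$.

Its image under $DG(z_u)$ also belongs to $\mathcal P$. After composing $G$ with one more power of $\Pi$, we thus have
$$DG(z_u)(p,0)\in\mathcal C\qquad\text{for all }p\ne0.\tag{A.7}$$
So $\partial_p(p\circ G)$ is invertible at $z_u$. As $\Gamma_x=0$, it follows that $\Gamma_y\ne0$.

**Step 3: rescaling.** Let $T=\Pi^N\circ G$, so that $x\circ T=\lambda^N\Gamma$. Let $x_c(\tau)$ be the critical point of $\Gamma(\cdot,0,0)$, and let $\Gamma_c(\tau)$ be its critical value. Let $\tau_N$ solve $\Gamma_c=x_c\lambda^{-N}$, and put $\Lambda=\lambda(\tau_N)^N$. Then $\tau_N-\tau_0=O(\Lambda^{-1})$ and $\Lambda/\lambda_1^N\to1$. Introduce
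$$x=x_c(\tau)+\frac{k_1u}\Lambda,\qquad y=\frac{k_2v}{\Lambda^2},\qquad q=\frac{\tilde q}{\Lambda^3},\qquad\tau=\tau_N+\frac{k_3a}{\Lambda^2},$$
where $k_1=-2/\Gamma_{xx}$, $k_2=k_1/(100\,\Gamma_y)$ and $k_3=k_1/\Gamma_\tau$.

By Taylor's formula, the $u$-component of $T$ is
$$\frac{\Lambda\lambda^N}{k_1}\big(\Gamma-x_c\lambda^{-N}\big)=a-u^2+\frac v{100}+O(N\Lambda^{-1}),$$
in $C^4$ on bounded sets. In particular, the $N$ iterates of $\Pi$ involved stay in the unit ball. By (A.6), for large $M$, the $v$-component is $O(\Lambda^{-1})$ and the $\tilde q$-component is at most $\eta:=\nu^{N/2}$, both in $C^4$.

Take two points with $\tilde q=0$ and the same $a$. By (A.7), the difference of their images under $G$ lies in $\mathcal C$, and its length is comparable to their distance. The cone estimates apply to differences, by the mean value theorem. So in the original coordinates $p\circ T$ multiplies their distance by at least $C^{-1}(|\lambda_2|/2)^N$. The rescaling loses at most a factor $C\Lambda$.

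Lemma A.1 therefore applies with base variables $(u,v,a)$, $k=3$ and $L=\varrho^{-2N}$, since $\eta\le L^{-M/4}$. Let $\Sigma$ be the resulting graph over $\mathcal R$, and let $f$ be the induced map. It is an embedding and satisfies the first estimate in (4.3).

**Step 4: the determinant.** Consider the Jacobian determinant of $p\circ T$ on $\{q=0\}$, which the rescaling does not change. It is the product of one factor from $G$, bounded away from zero and infinity, and $N$ factors from $\Pi$.

The tangent planes stay in $\mathcal C$. So the factor at the $j$-th iterate $z_j$ is bounded away from zero and equals
$$\lambda_1\lambda_2+O\big(\|z_j\|+|\tau-\tau_0|\big),\qquad\text{where }\|z_j\|=O\big((2|\lambda_2|)^j+\lambda^{j-N}\big).$$
The sum of the errors is bounded independently of $N$. The determinant is thus comparable to $|\lambda_1\lambda_2|^N$. Passing to $\Sigma$ changes it by $O(\eta^{1/2})$, which is negligible. This gives the second estimate in (4.3) and proves (a).

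**Step 5: asymptotic phase.** Fix $a$. Now write $p=(u,v)$ and $e=\tilde q-g(p,a)$, and put $\theta=\eta^{1/3}$. Let
$$V=\{|u|<1.65,\ |v|<\tfrac12,\ \|e\|<\theta\}.$$
For large $N$, the map $T$ sends $V$ and $\Sigma$ into $V$. By (A.5), an orbit in $V$ satisfies $\|e_n\|\le\theta^{n+1}$ and $|p_n-f(p_{n-1})|\le L\theta^n$.

The map $f^n$ is open, and its inverse has Lipschitz constant $(2L)^n$. So the image of a ball of radius $R_0$ in $\mathcal R$ contains the ball of radius $(2L)^{-n}R_0$ about the image of its centre. By induction, $\pi_n=f^{-n}(p_n)$ is defined on $V$, and
$$|\pi_n-\pi_{n-1}|\le L(2L\theta)^n .$$
The chain rule gives $\|\pi_n\|_{C^2}\le L^{M'n}$. Since $\theta\le L^{-M/12}$, interpolation shows that for large $M$ the maps $\pi_n$ converge in $C^1$.

The limit $\pi$ is the identity on $\Sigma\cap V$. Moreover,
$$|p_n-f^n(\pi)|\le(2L)^n|\pi_n-\pi|\to0$$
uniformly on $V$. This proves (b). ∎
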